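# $L^p$ Boundedness of Singular Integrals Associated to Real-Analytic Functions of Any Multiplicity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and theorems in resolved coordinates.

Fix a real-analytic function $b(y)$, defined near the origin of ${\bf R}^n$, which vanishes at the origin but not identically. Its critical integrability exponent $\delta_0$ is the supremum of the $\delta$ for which $|b|^{-\delta}$ is integrable near the origin. Fix also a real-analytic map $h$ into ${\bf R}^d$ with $h(0)=0$. This paper concerns the operators

$$Tf(x)=\int_{{\bf R}^n}f(x-h(y))\,K(y)\,dy,\qquad |K|\le C|b|^{-\delta_0},\tag{1.1}$$

where $K$ is supported near the origin.

Greenblatt [G] introduced these operators and proved $L^2$ bounds in two situations: when $\delta_0$ has multiplicity one, and when $h(y)=y$ and $b$ satisfies a condition involving its Newton polyhedron. He obtained $L^p$ bounds only under a further nonvanishing hypothesis. He also observed that the direct extension of his definition to higher multiplicity can give unbounded operators, and he did not pursue a general definition.

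We treat every $b$, every $h$ and every $1<p<\infty$. Theorem 1.1 determines which cancellation conditions on the dyadic pieces of $K$ force boundedness, in any multiplicity. Theorem 1.2 deduces that Greenblatt's multiplicity one operators are bounded on all these $L^p$. Theorem 1.3 gives a necessary and sufficient condition for an individual kernel with a classical amplitude, and shows that for such kernels $L^2$ boundedness implies $L^p$ boundedness. Section 2 extends the Newton polyhedron theorem to all $p$, under a weaker hypothesis that is also necessary.

We use Hironaka's theorem [H] in the following form (see [AGV, Chapter 7]). Given finitely many nonzero real-analytic functions, including $b$, there is a proper analytic map $\pi$ from an $n$-manifold onto a neighborhood of the origin, which is a diffeomorphism off a null set and has the following property. Each point of $\pi^{-1}(0)$ is the center of coordinates $x$ in which the given functions, and the Jacobian of $\pi$, are monomials times nonvanishing analytic functions. We write $\beta(x)$ for $\pi$ in such coordinates and call $\beta$ a *chart*. In a chart,

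$$|b\circ\beta|^{-\delta_0}\,|{\rm Jac}\,\beta|\sim\prod_l|x_l|^{\gamma_l-1},\qquad\gamma_l\ge0.\tag{1.2}$$

The variable $x_l$ is *critical* if $\gamma_l=0$, in which case it divides $b\circ\beta$. We write $x=(t,s)$, where $t\in{\bf R}^m$ lists the critical variables. The *multiplicity* of $\delta_0$ is the largest $m$ that occurs.

**Singular integrals with cancellation on each dyadic piece.**

Let $m\ge1$ and let $S\subset{\bf R}^{n-m}$ be a closed cube. Let $\Phi(t,s)=\sum_\alpha t^\alpha c_\alpha(s)$ be an ${\bf R}^d$-valued analytic map near $\{0\}\times S$ which vanishes at some point $(0,s_0)$ of that set. The case to keep in mind is $\Phi=h\circ\beta$. Fix $C_0\ge2$ and put $\Omega=\{t:1\le|t_l|\le C_0\text{ for all }l\}\times S$. For $j\in{\bf N}^m$ with all entries at least $j_*$, and $\psi_j$ supported in $\Omega$, define

$$T_jf(x)=\int f\big(x-\Phi(2^{-j}t,s)\big)\,\psi_j(t,s)\,dt\,ds,\tag{1.3}$$

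where $2^{-j}t=(2^{-j_1}t_1,\dots,2^{-j_m}t_m)$. Decomposing $(K\circ\beta)|{\rm Jac}\,\beta|$ dyadically in $t$ writes the contribution of a chart to (1.1) as $\sum_jT_j$. We assume that for some $C_1,\eta>0$ and some function $V$,

$$|\psi_j|\le V,\qquad\|V\|_1\le C_1,\tag{1.4}$$

$$\|\psi_j(\cdot+u)-\psi_j\|_1\le C_1|u|^\eta\quad\text{for all }u\in{\bf R}^n.\tag{1.5}$$

These are weaker than the size and derivative conditions of [G].

Let $w\in{\bf Z}^m$ be nonzero and let $I\subset\{1,\dots,m\}$. The $\psi_j$ have *cancellation of type $(w,I)$* if

$$\Big|\int\psi_j\,g\Big|\le C_1\|g\|_\infty\sum_{l\in I}2^{-\eta j_l}\tag{1.6}$$

for every bounded measurable $g$ on $\Omega$ that is constant on the part in $\Omega$ of each curve $\{(\tau^{w_1}t_1,\dots,\tau^{w_m}t_m,s):\tau\ne0\}$. The cancellation is exact when $I$ is empty. We write ${\bf e}_l$ for the unit coordinate vectors.

**Definition 1.1.** Suppose $\xi_\nu\in{\bf R}^d$ and $j_\nu\in{\bf N}^m$ are sequences with two properties. The $l$th entry of $j_\nu$ is constant for $l\in I_0$ and tends to infinity for $l\notin I_0$. For every $\alpha$, the functions $2^{-\alpha\cdot j_\nu}\xi_\nu\cdot c_\alpha$ converge uniformly on $S$, to $p_\alpha$ say. Let $E=\{\alpha:p_\alpha\not\equiv0\}$. The pair $(E,I_0)$ is *degenerate* if $E\cup\{{\bf e}_l:l\in I_0\}$ does not span ${\bf R}^m$.

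A finite set $W$ of pairs $(w,I)$ is *complete* if for every degenerate $(E,I_0)$ there is a $(w,I)\in W$ with $w\perp E$ and $I\cap I_0=\emptyset$.

**Theorem 1.1.** *Let $j_*$ be sufficiently large, depending on $\Phi$ and $C_0$.*

*(a) Every $\Phi$ has a complete set $W$. One can take $I=\{l:w_l\ne0\}$ in each of its pairs.*

*(b) Suppose $W$ is complete, and the $\psi_j$ satisfy (1.4), (1.5), and (1.6) for each $(w,I)\in W$. Then for $1<p<\infty$ the finite sums of the $T_j$ are uniformly bounded on $L^p({\bf R}^d)$, and $\sum_jT_j$ converges strongly. The bound depends only on $\Phi,W,C_0,C_1,\eta,p$.*

*(c) Suppose $W$ is not complete. Then there are $\psi_j$ satisfying the same conditions, each equal to zero or to one fixed smooth function, for which the finite sums are not uniformly bounded on any $L^p$.*

In any multiplicity, then, one may define a singular integral associated to $b$ to be a finite sum over charts of series as in (b).

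**Example 1.** Blowing up the origin for $b=y_1y_2$ and $h(y)=y$ gives $\Phi=(t_1,t_1t_2)$. The set $E=\{(1,1)\}$ occurs in a degenerate pair, so cancellation in $t_1$ and in $t_2$ is not enough. Exact cancellation in the directions $(0,1)$ and $(1,-1)$ is complete.

When $m=1$, the single pair $(1,\{1\})$ is complete for every $\Phi$. This covers the kernels of [G, Definition 1.2]. Such a kernel is a finite sum of terms $\rho\cdot(k\circ\beta^{-1})$. Here $\beta$ satisfies (1.2) near a compact set containing the supports of $k$ and of the smooth function $\rho\circ\beta$, and $k=\sum_{j\in{\bf Z}^n}k_j$. Each $k_j$ is $C^1$, is supported where $2^{-j_l}\le|x_l|\le C_02^{-j_l}$ for all $l$, and satisfies

$$|k_j|+\sum_l|x_l\partial_lk_j|\le C|b\circ\beta|^{-\delta_0},\qquad\Big|\int k_j\,|{\rm Jac}\,\beta|\,dx_l\Big|\le C2^{-\epsilon_0j_l}\ \text{ for critical }x_l.\tag{1.7}$$

The Jacobian comes from a change of variables, so we read it in [G] with an absolute value.

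**Theorem 1.2.** *If $\delta_0$ has multiplicity one, $K$ is such a kernel and $\sigma$ is a Schwartz function, then $f\mapsto\int f(x-h(y))\sigma(x,y)K(y)\,dy$ is bounded on $L^p({\bf R}^d)$ for all $1<p<\infty$.*

The case $p=2$ is [G, Theorems 1.1 and 1.2].

**Singular integrals with classical amplitudes.**

Cancellation may also take place between different pieces, or between different charts. The next theorem accounts for all of it.

**Definition 1.2.** A function $a(y)$ is *classical* if there is a resolution $\pi$ as above such that each point of $\pi^{-1}(0)$ has a chart $\beta$ for which $a\circ\beta$ is Hölder continuous on each open orthant near $x=0$.

Resolving several functions at once shows that this class is large. It contains every Hölder function of $y$, of finitely many signs of analytic functions, and of finitely many bounded quotients $|g_1|^{r_1}/|g_2|^{r_2}$ with $g_1,g_2$ analytic.

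Fix a factorization $b=b_1\cdots b_q$ into analytic functions vanishing at the origin; $q=1$ is allowed. For a cutoff $\chi$ and $\epsilon\in(0,\infty)^q$, put

$$K_\epsilon=\chi\,a\,|b|^{-\delta_0}\,{\bf 1}_{\{|b_i|>\epsilon_i\text{ for all }i\}},$$

and let $T_\epsilon$ be the operator (1.1) with kernel $K_\epsilon$.

**Theorem 1.3.** *Let $b$ and $h$ be arbitrary and let $a$ be classical. There is a neighborhood $U$ of the origin such that, for every Lipschitz $\chi$ supported in $U$, the following are equivalent.*

*(a) The $T_\epsilon$ are uniformly bounded on $L^p$ for some $1<p<\infty$.*

*(b) The $T_\epsilon$ are uniformly bounded on $L^p$ for every $1<p<\infty$.*

*(c) For each $\varphi\in C_c^\infty({\bf R})$,*

$$\sup_{\xi\in{\bf R}^d}\ \sup_\epsilon\ \Big|\int\varphi(\xi\cdot h(y))\,K_\epsilon(y)\,dy\Big|<\infty.\tag{1.8}$$

No uniformity in $\varphi$ is required in (c).

**Example 2.** Take $b_i=y_i$ and $a=\prod_i{\rm sgn}\,y_i$. Then $T_\epsilon$ is the truncated local multiple Hilbert transform along $h$, with kernel $\chi(y)/(y_1\cdots y_n)$. Thus, for each individual analytic $h$ and in all dimensions, its $L^2$ and $L^p$ boundedness are equivalent.

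**Example 3.** Derivative bounds cannot replace the hypothesis that $a$ is classical, even for $b=y_1$ and $h(y)=y$ on ${\bf R}^2$. Let $\zeta$ be a bump function and $u_\nu(y_2)=\nu^{1/2}e^{i\nu y_2^2}\zeta(y_2)$. The $\widehat u_\nu$ are uniformly bounded. Testing on an interval of length $c/\nu$ shows that their $L^p$ multiplier norms tend to infinity for $p<2$, and hence for all $p\neq2$.

Let $U_j$ travel along line segments from $0$ to $u_1$, back to $0$, then to $u_2$, and so on. Take steps so small that $U_j-U_{j-1}$ is bounded in $C^\infty$. With $\phi\in C_c^\infty((1,2))$ of integral one, put

$$K(y)=\sum_j2^j\phi(2^jy_1)(U_j-U_{j-1})(y_2).$$

Then $|\partial^\alpha K|\le C_\alpha|y_1|^{-1-\alpha_1}$. Summation by parts shows that the partial sums have uniformly bounded Fourier transforms. The transform of the $J$th partial sum restricts to $\widehat U_J$ on the line $\xi_1=0$, and restricting a continuous multiplier to a line does not increase its norm. So the truncations are uniformly bounded on $L^p$ only for $p=2$.

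**Relation to other work.**

Stein and Street [SS] proved $L^p$ bounds for multiparameter singular Radon transforms along analytic families, not necessarily translation-invariant. Their kernels have smooth pieces with cancellation in groups of coordinates. Zhang [Z] showed that their condition is necessary for boundedness of the whole class. Theorem 1.1 is a translation-invariant result of the same kind, which allows arbitrary directions of cancellation, rough pieces and undilated variables $s$. Cancellation adapted to monomial dilations goes back to Ricci and Stein [RS], and the obstruction in Example 1 to Nagel and Wainger [NW].

For multiple Hilbert transforms, criteria are known for polynomial graphs with two parameters [CWW1] and three parameters [CWW2], [CHKY]. Kim [K] characterized the sets of exponents for which every choice of coefficients gives a bounded operator. As Kim and Song [KS] point out, results of this type do not settle the problem for an individual map.

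Our interpolation between Fourier decay and Littlewood–Paley estimates follows the scheme of [DR]. We do not address $p=1$ or maximal truncations.

## 2. Theorems in the original coordinates.

In this section $h(y)=y$. The Newton polyhedron $N(b)$ is the convex hull of the sets $\alpha+[0,\infty)^n$, over the exponents $\alpha$ of the Taylor series of $b$. Let $b^*(y)=\sum_v|y^v|$, summed over the vertices of $N(b)$. Let $R_j=\{y:2^{-j_l}\le|y_l|\le C_02^{-j_l}\text{ for all }l\}$. Following [G], we consider $K=\sum_jK_j$, where $K_j$ is supported in $R_j$, is $C^1$ where $b\ne0$, and satisfies

$$|K_j|\le C|b|^{-\delta_0},\qquad|y_l\partial_lK_j|\le C\,b^*|b|^{-1-\delta_0},\qquad\int K_j\,dy_l=0\ \text{ a.e.}\tag{2.1}$$

for each $l$. Our hypothesis on $b$ is that there are $C,\eta>0$ such that

$$\int_{R_j\cap\{|b|<\epsilon b^*\}}|b|^{-\delta_0}\,dy\le C\epsilon^\eta\tag{2.2}$$

for all $\epsilon>0$ and all $R_j$ in some neighborhood of the origin.

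**Theorem 2.1.** *Suppose (2.2) holds and the $K_j$ satisfy (2.1) and are supported in a sufficiently small neighborhood of the origin. Then for each Schwartz function $\sigma$, the operator $f\mapsto\int f(x-y)\sigma(x,y)K(y)\,dy$ is bounded on $L^p({\bf R}^n)$ for all $1<p<\infty$.*

For a compact face $F$ of $N(b)$, let $b_F$ be the sum of the Taylor terms of $b$ with exponents in $F$. By [G, Lemma 4.2], (2.2) holds if the zeros of each $b_F$ in $({\bf R}\setminus\{0\})^n$ have order less than the Newton distance $\inf\{\tau:(\tau,\dots,\tau)\in N(b)\}$. So Theorem 2.1 contains Theorems 2.1 and 2.2 of [G]. It does not need their hypothesis on the number of zeros of $\partial_lb$ on lines. For $p\ne2$, it needs neither higher derivatives of $K_j$ nor the nonvanishing of the $b_F$.

**Example 4.** Let $b=(y_1^2-y_2^2)^2+y_3^2|y|^2$ on ${\bf R}^3$. It is homogeneous of degree four, and on the unit sphere it is comparable to the squared distance from four points. Hence $\delta_0=3/4$, and (2.2) holds with $\eta=1/4$. However, the Newton distance is $4/3$, while the face polynomial $(y_1^2-y_2^2)^2$ has zeros of order two.

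The hypothesis (2.2) is sharp whenever the size bound in (2.1) makes the individual pieces integrable.

**Theorem 2.2.** *Suppose that near the origin $|b|^{-\delta_0}$ is locally integrable off the coordinate hyperplanes, and that (2.2) fails. Then, for a suitable $C_0$, every neighborhood of the origin supports smooth $K_j$ satisfying (2.1) whose finite sums are not uniformly bounded as convolution operators on any $L^p$.*

## 3. Proofs of the theorems in resolved coordinates.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\|\cdot\|_{M_p}$ is the $L^p$ multiplier norm. This norm dominates the supremum norm, is invariant under linear changes of variable, and is finite for indicators of polyhedral cones. By Riesz–Thorin interpolation, if

$$\|m_N\|_\infty\lesssim2^{-cN}\quad\text{and}\quad\|m_N\|_{M_p}\le C_p(1+N)^C\ \text{ for all }1<p<\infty,\tag{3.1}$$

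then $\sum_N\|m_N\|_{M_p}<\infty$ for all $1<p<\infty$.

For $k\in{\bf Z}^d$ let $Q_k=\prod_r[2^{k_r},2^{k_r+1})$. For $\xi\in Q_k$ put $\omega(\xi)=2^{-k}\xi\in[1,2)^d$. The first lemma is a form of the well-known logarithmic bound for shifted square functions; see for instance [M].

**Lemma 3.1.** *Let $Y,Y_k\in{\bf R}^d$, with $|Y_k-Y|\le C$, and let $|a_k|\le1$. Then for $1<p<\infty$,*

$$\Big\|\sum_ka_ke^{-iY_k\cdot\omega(\xi)}{\bf 1}_{Q_k}(\xi)\Big\|_{M_p}\lesssim\log^d(2+|Y|).$$

**Proof.** By the Marcinkiewicz multiplier theorem [S1, Chapter IV], $\sum_ka_ke^{-i(Y_k-Y)\cdot\omega}{\bf 1}_{Q_k}$ has bounded norm. The remaining factor $e^{-iY\cdot\omega(\xi)}$ is a tensor product, so we may assume $d=1$.

Take $\phi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$. Let $k$ run over one residue class modulo $3$. The multiplier $\sum_k\phi(2^{-k}\xi)e^{-iY2^{-k}\xi}$ is bounded and has kernel $\sum_k2^k\check\phi(2^kx-Y)$. In Hörmander's integral over $|x|>2|y|$, the $k$th term contributes $O(\min(1,2^k|y|))$. It contributes $O((2^k|y|)^{-1})$ once $2^k|y|>2|Y|$. The total is $O(\log(2+|Y|))$, and Calderón–Zygmund theory bounds the $M_p$ norm by the same quantity. Multiply by the indicator of the union of these $Q_k$, and add over the three classes. ∎

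The next lemma replaces the frequency by finitely many nonnegative parameters among which no cancellation can occur. The number $\lambda_*\le1$ is chosen small in terms of $C_0$ and the radius of convergence of $\Phi$ in $t$, and we take $2^{-j_*}\le\lambda_*$.

**Lemma 3.2.** *Given $\Phi$ and finitely many directions $w$, there are a finite set $A\subset{\bf N}^m$ and a decomposition of ${\bf R}^d$ into finitely many simplicial cones with the following properties.*

*Fix a cone, and use linear coordinates in which it is the positive orthant. Let $c_{\alpha,r}$ be the components of $c_\alpha$, and let ${\cal R}=\{(\alpha,r):\alpha\in A,\ c_{\alpha,r}\not\equiv0\}$. For $z\in[0,\infty)^{\cal R}$ and $\lambda\in[0,\lambda_*]^m$ there are functions $P_{z,\lambda}(t,s)$, linear in $z$ and analytic in $(\lambda,t,s)$ for $(t,s)$ near $[-C_0,C_0]^m\times S$, such that:*

*(i) $\xi\cdot\Phi(\lambda t,s)=P_{z,\lambda}(t,s)$ when $z_{\alpha,r}=\xi_r\lambda^\alpha$.*

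*(ii) For $\alpha\in A$, the coefficient of $t^\alpha$ in $P_{z,\lambda}$ has supremum norm on $S$ comparable to $\max_rz_{\alpha,r}$.*

*(iii) Modulo the span of $\{{\bf e}_l:\lambda_l\ne0\}$, the exponents of $t$ in $P_{z,\lambda}$ span the same space as $\{\alpha:z_{\alpha,r}\ne0\text{ for some }r\}$.*

*(iv) In the situation of (i), and for each given $w$, the terms with $\alpha\cdot w\ne0$ have sum $O(\max\{z_{\alpha,r}:\alpha\cdot w\ne0\})$ on $\Omega$.*

*The same cones can be used for finitely many maps $\Phi$.*

**Proof.** Order ${\bf N}^m$ componentwise. The subspaces

$$X_\alpha=\{\xi:\xi\cdot c_{\alpha'}\equiv0\text{ for all }\alpha'\le\alpha\}$$

decrease with $\alpha$. Every subset of ${\bf N}^m$ has finitely many minimal elements (Dickson's lemma). Let $A$ contain the minimal elements of the sets $\{\alpha:{\rm codim}\,X_\alpha\ge i\}$, $0\le i\le d$.

If $\alpha$ is a minimal exponent of $\xi\cdot\Phi$ for some $\xi$, then $\xi\in X_{\alpha'}\setminus X_\alpha$ for all $\alpha'<\alpha$. Hence $\alpha\in A$. Enlarge $A$ so that it has the same property for each subseries $\Phi^w=\sum_{\alpha\cdot w\ne0}t^\alpha c_\alpha$.

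For $\alpha\in A$, write $\xi\cdot c_\alpha=\sum_i\Lambda_{\alpha,i}(\xi)f_{\alpha,i}$, with linear forms $\Lambda_{\alpha,i}$ and linearly independent functions $f_{\alpha,i}$. Choose the cones so that none of these forms changes sign on a cone. For several maps, use all their forms.

Fix a cone and a component $\Phi_r$. Assign each exponent $\alpha'$ of $\Phi_r$ to an exponent $\alpha\le\alpha'$ of $\Phi_r$ that lies in $A$, assigning those in $A$ to themselves. Writing $\alpha'\to\alpha$ for this assignment, define

$$P_{z,\lambda}(t,s)=\sum_{(\alpha,r)\in{\cal R}}z_{\alpha,r}\sum_{\alpha'\to\alpha}\lambda^{\alpha'-\alpha}t^{\alpha'}c_{\alpha',r}(s).\tag{3.2}$$

Cauchy's estimates give geometric convergence, and (i) is immediate. For $\alpha\in A$ the coefficient of $t^\alpha$ is $\sum_rz_{\alpha,r}c_{\alpha,r}$. For each $i$ the numbers $\Lambda_{\alpha,i}({\bf e}_r)$ have a common sign, which gives (ii). Statement (iii) follows from (ii) and (3.2). For (iv), group the terms of $\Phi^w$ in the same way. ∎

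**Lemma 3.3.** *If $\psi$ is supported in $\Omega$, has $\|\psi\|_1\le C_1$ and satisfies (1.5), then*

$$\Big|\int e^{\pm iP_{z,\lambda}}\psi\Big|\lesssim(1+|z|)^{-c}$$

*uniformly in $z$ and $\lambda$.*

**Proof.** The functions $P_{z,\lambda}$ with $|z|=1$ form a compact family. Each vanishes at $(0,s_0)$ and, by (ii), is not identically zero. So each has, at every point, a nonzero derivative of positive order.

We use van der Corput's lemma [S2, Chapter VIII, Proposition 5]. If $|\partial^\alpha P|\ge c$ on a ball and $|\alpha|\ge1$, then $\int e^{i\tau P}\phi=O(|\tau|^{-1/|\alpha|}\|\phi\|_{C^1})$ for $\phi$ supported in the ball, uniformly for $P$ bounded in $C^{|\alpha|+1}$. By compactness and a partition of unity, $|\int e^{\pm iP_{z,\lambda}}\phi|\lesssim|z|^{-c}\|\phi\|_{C^1}$ for all $\phi$ supported near $\Omega$.

Let $\phi$ be $\psi$ mollified at scale $r$. This gives the bound $|z|^{-c}r^{-n-1}+r^\eta$. Take $r$ to be a small negative power of $|z|$. ∎

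**Proof of Theorem 1.1.**

*Part (a).* Take sequences giving a degenerate pair $(E,I_0)$. Adding a fixed vector to $j_\nu$ does not change the pair, so we may assume that its entries are at least $j_*$. Pass to a subsequence with all $\xi_\nu$ in one cone. By (ii) the corresponding $z_\nu$ are bounded, so we may assume $(z_\nu,2^{-j_\nu})\to(z,\lambda)$. Then $E$ is the set of exponents of $P_{z,\lambda}$, and $I_0=\{l:\lambda_l\ne0\}$.

By (iii), $E\cup\{{\bf e}_l:l\in I_0\}$ lies in a hyperplane spanned by elements of $A\cup\{{\bf e}_1,\dots,{\bf e}_m\}$. There are finitely many such hyperplanes. Choose an integer normal $w$ to each, and let $I=\{l:w_l\ne0\}$. These pairs form a complete set.

*Part (b).* It suffices to work on one cone. Write $Z=(z,\lambda)$, with coordinates $Z_\rho$. Give $z_{\alpha,r}$ the *exponent* $\alpha$, and give $\lambda_l$ the exponent ${\bf e}_l$. Define

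$$\Delta(Z)=\max_B\min_{\rho\in B}Z_\rho,\qquad F(Z)=\min_{(w,I)\in W}\max\big(\{z_{\alpha,r}:\alpha\cdot w\ne0\}\cup\{\lambda_l:l\in I\}\big).$$

Here $B$ runs over the sets of coordinates whose exponents form a basis of ${\bf R}^m$, and $\max\emptyset=0$.

Let ${\cal Z}$ be the closure of the set of $(z,\lambda)$ such that $\lambda\in(0,\lambda_*]^m$, $|z|\le1$, and $z_{\alpha,r}=\xi_r\lambda^\alpha$ for some $\xi$ in the cone. This set is compact and semialgebraic.

We claim that $F$ vanishes at every point of ${\cal Z}$ where $\Delta$ vanishes. Approximate such a point by a sequence, and round each $\lambda_l$ down to a power of $2$. This changes all coordinates by bounded factors. So a subsequence converges to a point $Z'$ with the same vanishing coordinates. By (iii), a further subsequence defines a degenerate pair. For the $(w,I)$ supplied by completeness, (ii) gives $z'_{\alpha,r}=0$ whenever $\alpha\cdot w\ne0$, and $\lambda'_l=0$ for $l\in I$. This proves the claim.

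Łojasiewicz's inequality [BCR, Corollary 2.6.7] states that if $F$ and $\Delta$ are continuous semialgebraic functions on a compact semialgebraic set, and $F$ vanishes wherever $\Delta$ does, then $|F|\lesssim|\Delta|^c$. Applying it with $\xi/(1+|z|)$ in place of $\xi$, we obtain, for all $\xi$ in the cone,

$$F(Z)\lesssim(1+|z|)\Delta(Z)^c.\tag{3.3}$$

Let $M_j$ be the multiplier of $T_j$, and take $\lambda=2^{-j}$. Choose $(w,I)$ attaining the minimum in $F$. By (iv), deleting the terms of the phase with $\alpha\cdot w\ne0$ changes $M_j$ by $O(F)$. The exponential of the remaining phase is an admissible $g$ in (1.6). Together with Lemma 3.3, this gives

$$|M_j(\xi)|\lesssim\min\big((1+|z|)^{-c},\ F+F^\eta\big).\tag{3.4}$$

For $\xi\in Q_k$ we have $2^{L_\rho}\le Z_\rho<2^{L_\rho+1}$, where

$$L_{\alpha,r}=k_r-\alpha\cdot j,\qquad L_l=-j_l.\tag{3.5}$$

Let $D(j,k)$ be the least integer $N\ge0$ such that all $L_\rho\le N$ and the exponents of the coordinates with $L_\rho\ge-N$ span ${\bf R}^m$. If $D(j,k)=N\ge1$, then $|z|\ge2^N$ or $\Delta\le2^{1-N}$. Fix a small $c'>0$. Use the first bound in (3.4) when $|z|\ge2^{c'N}$, and otherwise use the second bound with (3.3). In both cases

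$$|M_j(\xi)|\lesssim2^{-cD(j,k)}\qquad(\xi\in Q_k).\tag{3.6}$$

For each $k$ there are $O((1+N)^m)$ indices $j$ with $D(j,k)=N$. Indeed, for one of finitely many bases, the inner products of $j$ with the basis vectors lie in prescribed intervals of length $2N$.

Given a finite set $J$ of indices, put

$$m_N=\sum_k{\bf 1}_{Q_k}\sum_{j\in J,\ D(j,k)=N}M_j.$$

By (3.6), the first estimate in (3.1) holds.

For the second, write $\xi\cdot\Phi(2^{-j}t,s)=Y_{j,k}(t,s)\cdot\omega(\xi)$ on $Q_k$. The $r$th component of $Y_{j,k}$ is $P_{z,2^{-j}}(t,s)$, where $z$ has the entries $2^{L_{\alpha,r}}$ for this $r$ and zeros elsewhere. Thus $|Y_{j,k}|\lesssim2^N$ when $D(j,k)=N$.

Sort these pairs $(j,k)$ into classes according to the values of all the numbers $\max(L_\rho,-N)$. There are $O((1+N)^C)$ classes. Within a class, each $2^{L_\rho}$ varies by at most $2^{-N}$. Since $P_{z,\lambda}$ is linear in $z$ and has Lipschitz constant $O(|z|)$ in $\lambda$, the vectors $Y_{j,k}(t,s)$ vary by $O(1)$ within a class.

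For fixed $(t,s)$, apply Lemma 3.1 $O((1+N)^m)$ times to each class, using $|\psi_j|\le V$. This shows that the integrand defining $m_N$ has $M_p$ norm $O(V(t,s)(1+N)^C)$. Integration in $(t,s)$ gives the second estimate in (3.1).

The finite sums are therefore uniformly bounded on every $L^p$. By (3.6), $\sum_j|M_j|$ is bounded, so the series converges strongly on $L^2$. By interpolation and density it converges strongly on every $L^p$.

*Part (c).* Let $(E,I_0)$ be a degenerate pair that violates completeness, given by sequences $\xi_\nu,j_\nu$ with entries of $j_\nu$ at least $j_*$. Let $P=\sum_\alpha t^\alpha p_\alpha$. Choose a nonzero $\theta\in{\bf Z}^m$ orthogonal to $E$ and to ${\bf e}_l$ for $l\in I_0$. For each fixed integer $\tau$,

$$\xi_\nu\cdot\Phi(2^{-j_\nu-\tau\theta}t,s)\to P(t,s)\quad\text{uniformly on }\Omega.\tag{3.7}$$

Indeed, the coefficients converge to $2^{-\tau\theta\cdot\alpha}p_\alpha=p_\alpha$, and (ii) and (3.2) give dominated convergence.

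Let $W'$ consist of the pairs in $W$ with $w\not\perp E$, and put $D_w=\sum_lw_lt_l\partial_{t_l}$. The function $e^{i\kappa P}(\prod_{W'}D_w)e^{-i\kappa P}$ is a polynomial in $\kappa$. Its leading coefficient is a constant times $\prod_{W'}(D_wP)$, which is not identically zero. After multiplying $\xi_\nu$ by a constant, we may thus assume $(\prod_{W'}D_w)e^{-iP}\not\equiv0$.

The $D_w$ commute and are antisymmetric for the measure $dt\,ds/(t_1\cdots t_m)$. Hence there is a smooth $\phi$, supported in the interior of $\Omega\cap\{t_l>0\text{ for all }l\}$, such that

$$\psi=(t_1\cdots t_m)^{-1}\Big(\prod_{W'}D_w\Big)\phi\quad\text{satisfies}\quad\int e^{-iP}\psi\ne0.$$

This $\psi$ has exact cancellation in each direction occurring in $W'$.

Put $\psi_j=\psi$ if $j$ agrees with the $j_\nu$ in the entries indexed by $I_0$, and $\psi_j=0$ otherwise. Each pair in $W\setminus W'$ has $I\cap I_0\ne\emptyset$, so it satisfies (1.6) once $C_1$ is large. By (3.7),

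$$\sum_{\tau=1}^RM_{j_\nu+\tau\theta}(\xi_\nu)\to R\int e^{-iP}\psi.$$

Since $R$ is arbitrary and these multipliers are continuous, their supremum norms are unbounded. ∎

**Proof of Theorem 1.2.**

Charts without a critical variable contribute integrable kernels. So do the pieces on which the critical variable $t$ is bounded away from zero. For the remaining pieces, put

$$\psi_j(t,s)=2^{-j}\sum_{j'}\big(k_{(j,j')}|{\rm Jac}\,\beta|\big)(2^{-j}t,s),\qquad V(s)=\prod_l|s_l|^{\gamma_l-1}.$$

By (1.2) and (1.7), $|\psi_j|\lesssim V$ and $|\nabla\psi_j|\lesssim V(1+\sum_l|s_l|^{-1})$. This gives (1.4). To obtain (1.5), use the first bound where some $|s_l|\le2|u|^{1/2}$, and the second elsewhere. The cancellation in (1.7) gives (1.6) for the pair $(1,\{1\})$.

These conditions survive multiplication by $g(2^{-j}t,s)$ with $g\in C^1$, at the cost of a factor $C\|g\|_{C^1}$, because $g(2^{-j}t,s)=g(0,s)+O(2^{-j})$. We may therefore insert $\rho\circ\beta$ and localize $s$ to cubes. Subtracting a constant from $h\circ\beta$ only composes the operator with a translation, so Theorem 1.1(b) applies.

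Finally, as in [G, Lemma 3.1], write $\sigma(x,y)=\int e^{i\tau\cdot x}\widehat\sigma(\tau,y)\,d\tau$. The $C^1$ norms of $\widehat\sigma(\tau,\beta(\cdot))$ are integrable in $\tau$, and the theorem follows. ∎

For Theorem 1.3 we need a classical fact about counting lattice points; compare [St]. Call a function on ${\bf Z}^e$ *piecewise polynomial* if there are an integer $Q\ge1$ and finitely many integer affine forms with the following property. The function agrees with a polynomial on each set where the residue modulo $Q$ and the signs ($+$, $0$ or $-$) of the forms are fixed.

**Lemma 3.4.** *Consider finitely many linear inequalities in $(j,u)\in{\bf Z}^m\times{\bf Z}^e$, with integer coefficients. If they have finitely many solutions $j$ for each $u$, then the number of solutions is piecewise polynomial in $u$.*

**Proof.** The indicator of the solution set is piecewise polynomial. So it suffices to show that a finite sum over one variable preserves this property.

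Fix the residues of the other variables modulo a suitable multiple of $Q$. The roots of the forms in the summation variable then have integer parts that are affine in the other variables, with fixed residues modulo $Q$. Fix the order of the roots by prescribing the signs of finitely many further forms. Between consecutive roots we are now summing polynomials over arithmetic progressions with affine endpoints, which gives a polynomial. The unbounded intervals contribute nothing. ∎

**Proof of Theorem 1.3.**

Put $M(\xi,\epsilon)=\int e^{-i\xi\cdot h}K_\epsilon$. Clearly (b) implies (a). If (a) holds then $M$ is bounded, and Fourier inversion of $\varphi$ gives (c).

Assume (c). We will show that $M$ converges exponentially along certain rays in the logarithms of $\xi$ and $\epsilon$, and then telescope. Fix $\zeta\in C_c^\infty({\bf R})$ with $\zeta(0)=1$. For $R\ge1$ let $\varphi_R(u)=e^{-iu}\zeta(u/R)$, and put

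$$M^R(\xi,\epsilon)=\int\varphi_R(\xi\cdot h)\,K_\epsilon.$$

Then $M^R\to M$ pointwise, and each $M^R$ is bounded by (c). All constants below are independent of $R$.

*Step 1: dyadic pieces.* In a chart, each factor of $b$ has the form $|b_i\circ\beta|=|x^{\mu_i}|\,d_i(x)$, with $d_i>0$ analytic. We have $\mu_i\ne0$ because $b_i(0)=0$. Cover $\pi^{-1}(0)$ by finitely many charts so small that $|t_l|\le\lambda_*$ on them, and $|x_l\partial_l\log d_i|\le1/2$ on their doubles. Choose $U$ so that these charts cover its preimage.

Take a smooth partition of unity, split into the orthants of $t$, and reflect so that $t_l>0$. Apply Lemma 3.2 to all the resulting maps $\Phi=h\circ\beta$, and fix a cone. Charts with $m=0$ are included; they have a single dyadic piece.

Let $\mu_i'$ be the part of $\mu_i$ belonging to $t$. Then $M^R$ is a sum, over the charts and over $j\in{\bf Z}^m$, of terms $G(Z)$. Here $Z=(z,z',\lambda)$ with

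$$z_{\alpha,r}=\xi_r\lambda^\alpha,\qquad z_i'=\epsilon_i\lambda^{-\mu_i'},\qquad\lambda=2^{-j},$$

and

$$G(Z)=\int\varphi_R(P_{z,\lambda})\,\psi_{z',\lambda}\,dt\,ds,\qquad\psi_{z',\lambda}={\bf 1}_{[1,2)^m}(t)\,\frac{a_1(\lambda t,s)V(s)}{t_1\cdots t_m}\prod_i{\bf 1}_{\{|x^{\mu_i}|d_i(\lambda t,s)>z_i'\}}.$$

In this formula $x=(t,s)$ and $V(s)=\prod_l|s_l|^{\gamma_l-1}$. The function $a_1$ is Hölder on each orthant and is supported in the chart. We regard $G$ as a function of independent positive variables $Z_\rho$, equal to zero if some $\lambda_l>\lambda_*$. We claim that

$$|G(Z)|\lesssim(1+|Z|)^{-c},\quad\text{and doubling }Z_\rho\text{ changes }G\text{ by }O(Z_\rho^c).\tag{3.8}$$

If $x_l$ divides $x^{\mu_i}$, then $\log(|x^{\mu_i}|d_i(\lambda t,s))$ has derivative at least $1/2$ with respect to $\log|x_l|$. So the set where this logarithm is within $\kappa$ of a given value has measure $O(\kappa)$ for $V\,dt\,ds$. Translation by a small $u$ changes the logarithm by $O(|u|^{1/2})$, except where some $|s_l|\le2|u|^{1/2}$. It follows that $\psi_{z',\lambda}$ satisfies (1.5) uniformly.

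Lemma 3.3, with $c<1$, now gives

$$|G|\lesssim\int|\widehat{\varphi_R}(\tau)|\,(1+|\tau||z|)^{-c}\,d\tau\lesssim(1+|z|)^{-c},$$

since $\widehat{\varphi_R}$ is bounded in $L^1$ and is uniformly bounded for $|\tau|\le1/2$. Also $G$ vanishes when $z'$ or $\lambda$ is large. This proves the first claim.

For the second claim we may assume that $Z_\rho$ is small. The $\varphi_R$ are uniformly bounded and uniformly Lipschitz. Doubling $z_{\alpha,r}$ changes the phase by $O(z_{\alpha,r})$. Doubling $z_i'$ changes $\psi$ only where $|x^{\mu_i}|\lesssim z_i'$, a set of measure $O((z_i')^c)$ for $V\,dt\,ds$. Doubling $\lambda_l$ changes $\psi$ by $O(\lambda_l^c)$ in $L^1$, and changes the phase by $O(|z|\lambda_l)$. This suffices if $|z|\le\lambda_l^{-1/2}$, and otherwise the first claim applies. So (3.8) holds.

*Step 2: reduction to counting.* Write $(\xi,\epsilon)=2^k\omega$, with $k\in{\bf Z}^{d+q}$ and $\omega\in[1,2)^{d+q}$. Fix $\omega$; the constants will not depend on it. Each $Z_\rho$ is $2^{L_\rho(j,k)}$ times either $1$ or a coordinate of $\omega$. The forms $L_\rho$ are those in (3.5), together with $k_{d+i}+\mu_i'\cdot j$ for the variables $z_i'$.

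For an integer vector $\ell$, let $g(\ell)$ be the value of $G$ obtained by putting $\ell_\rho$ in place of $L_\rho$. Let $g^\sharp=\prod_\rho(1-\tau_\rho)g$, where $\tau_\rho$ increases $\ell_\rho$ by one. Apply (3.8) to the coordinate of $\ell$ with the largest absolute value, using the first claim if it is positive and the second if it is negative. This gives $|g^\sharp(\ell)|\lesssim2^{-c|\ell|}$.

Telescoping gives $g(\ell)=\sum_{\ell'\ge\ell}g^\sharp(\ell')$. Therefore

$$M^R(2^k\omega)=\sum_{\rm charts}\sum_\ell g^\sharp(\ell)\,{\cal N}(k,\ell),\qquad{\cal N}(k,\ell)=\#\{j\in{\bf Z}^m:L(j,k)\le\ell\}.\tag{3.9}$$

The inequalities for $\lambda$ bound $j$ from below. Those for $z'$ then bound $j$ from above, because every critical variable divides some $b_i\circ\beta$. Hence ${\cal N}(k,\ell)\lesssim(1+|k|+|\ell|)^n$. By Lemma 3.4 each ${\cal N}$ is piecewise polynomial. Let $Q$ be a common modulus, and let the integer $\kappa$ exceed all the degrees.

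*Step 3: exponential convergence.* For each affine form $\Lambda(k,\ell)$ used in describing these functions, let $\Lambda^0(k)$ be its linear part in $k$. Subdivide ${\bf R}^{d+q}$ into a rational simplicial fan on whose cones no $\Lambda^0$ changes sign. Choose generators of its rays in $Q{\bf Z}^{d+q}$.

The lattice points in the relative interior of a cone form finitely many disjoint translates of the semigroup spanned by its generators. So ${\bf Z}^{d+q}$ is a finite disjoint union of sets

$$\Big\{k(v)=k_*+\sum_{i=1}^ev_i\theta_i:\ v\in{\bf N}^e\Big\}.\tag{3.10}$$

Here the $\theta_i\in Q{\bf Z}^{d+q}$ are linearly independent, and each $\Lambda^0$ is nonnegative on all of them or nonpositive on all of them.

Fix one such set. Put $H^R(v)=M^R(2^{k(v)}\omega)$ and $H(v)=M(2^{k(v)}\omega)$, and let $\nabla_i$ be the forward difference in $v_i$.

Suppose $v_i$ is large and $|\ell|\le cv_i$. For each form $\Lambda$, either $\Lambda^0(\theta_i)=0$ or $|\Lambda^0(k(v)-k_*)|\ge v_i$. In both cases, increasing $v_i$ does not change the sign of $\Lambda(k(v),\ell)$. It does not change the residues either. So $\nabla_i^\kappa{\cal N}(k(v),\ell)=0$. Estimating the other terms of (3.9) absolutely, we obtain

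$$|\nabla_i^\kappa H^R(v)|\lesssim2^{-cv_i}(1+|v|)^n.\tag{3.11}$$

For bounded $v_i$ this is immediate from (3.9).

We now use (c). If (3.11) holds for some $\kappa\ge2$, then $\nabla_i^{\kappa-1}H^R$ converges at the same rate as $v_i\to\infty$. The limit is zero, since otherwise $\nabla_i^{\kappa-2}H^R$ would be unbounded. Thus (3.11) holds for $\kappa-1$, with a constant that does not involve $\sup|H^R|$. Descending to $\kappa=1$ and letting $R\to\infty$, we get

$$|\nabla_iH(v)|\lesssim2^{-cv_i}(1+|v|)^n.\tag{3.12}$$

*Step 4: telescoping.* For $k=k(v)$ in a set (3.10), let $k^N=k(v^N)$, where $v^N_i=\min(v_i,N)$. Fix $\epsilon$. For $\xi$ in the open cone write $(\xi,\epsilon)=2^k\omega$, and define

$$\widetilde m_N(\xi)=M(2^{k^N}\omega).$$

For each $\xi$, this equals $M(\xi,\epsilon)$ when $N$ is large. One passes from $v^N$ to $v^{N+1}$ in at most $e$ unit steps. Each step increases a coordinate equal to $N$, while all coordinates are at most $N+1$. So (3.12) gives $\|\widetilde m_{N+1}-\widetilde m_N\|_\infty\lesssim2^{-cN}$.

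The vector $k^N$ takes $O((1+N)^{d+q})$ values $k'$, each with $|k'|\lesssim1+N$. The set of $\xi$ where $k^N=k'$ is a union of dyadic rectangles. On it,

$$\widetilde m_N(\xi)=\int\exp\Big(-i\sum_{r=1}^d2^{k'_r}h_r(y)\,\omega_r(\xi)\Big)K_{\epsilon'}(y)\,dy,\qquad\epsilon_i'=2^{k'_{d+i}}\omega_{d+i},$$

and $\epsilon'$ does not depend on $\xi$. By (1.2), $\|K_{\epsilon'}\|_1\lesssim(1+N)^n$. Lemma 3.1, applied for each $y$, shows that this part of $\widetilde m_N$ has $M_p$ norm $O((1+N)^{n+d})$.

Hence $\|\widetilde m_N\|_{M_p}\lesssim(1+N)^C$, and the differences $\widetilde m_{N+1}-\widetilde m_N$ satisfy (3.1), uniformly in $\epsilon$. Summing over $N$ and over the cones proves (b). ∎

## 4. Proofs of the theorems in the original coordinates.

Here $m=n$ and there are no variables $s$. Put

$$B_j=\max_v2^{-v\cdot j},\qquad b_j(t)=\frac{b(2^{-j}t)}{B_j},\qquad\kappa_j=2^{-|j|}B_j^{-\delta_0},\qquad\psi_j(t)=2^{-|j|}K_j(2^{-j}t),$$

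where $v$ runs over the vertices of $N(b)$ and $|j|=\sum_lj_l$. On $R_j$ we have $b^*\sim B_j$.

By Dickson's lemma, $b=\sum_{\alpha\in A}y^\alpha u_\alpha(y)$ with $A\subset N(b)$ finite and $u_\alpha$ analytic. Thus

$$b_j(t)=\sum_{\alpha\in A}\frac{2^{-\alpha\cdot j}}{B_j}\,t^\alpha u_\alpha(2^{-j}t),\qquad\frac{2^{-\alpha\cdot j}}{B_j}\le1.\tag{4.1}$$

So the $b_j$ are bounded in every $C^r$ near $\Omega$. In particular, $|b|$ and the $|y_l\partial_lb|$ are $O(b^*)$.

We also have $\kappa_j\le1$. Indeed, for $\delta<\delta_0$ the function $(b^*)^{-\delta}$ is integrable near the origin, so $2^{-|j|}B_j^{-\delta}$ is bounded. Replacing $j$ by its large multiples shows that it is at most $1$, and we then let $\delta\to\delta_0$.

The estimates in (2.1), and the hypothesis (2.2), become

$$|\psi_j|\lesssim\kappa_j|b_j|^{-\delta_0},\qquad|\nabla\psi_j|\lesssim\kappa_j|b_j|^{-1-\delta_0},\tag{4.2}$$

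$$\kappa_j\int_{\Omega\cap\{|b_j|<\epsilon\}}|b_j|^{-\delta_0}\lesssim\epsilon^\eta.\tag{4.3}$$

**Proof of Theorem 2.1.**

For $\Phi(t)=t$, the pairs $({\bf e}_l,\emptyset)$ form a complete set, and (2.1) supplies this cancellation. It remains to check (1.4) and (1.5).

For (1.5), let $u$ be small. Where $|b_j(t)|\le|u|^{1/2}$, both $\psi_j(t)$ and $\psi_j(t+u)$ have integral $O(|u|^{\eta/2})$ by (4.3). Elsewhere, $|b_j|\gtrsim|u|^{1/2}$ on the segment from $t$ to $t+u$. Integrating the gradient bound in (4.2) along that segment gives a contribution $O(|u|^{1/2})$.

For (1.4), the singular sets of the $\psi_j$ move with $j$, but at each precision they have few positions. Fix $N_0$ with $|b_j|<2^{N_0}$ on $\Omega$, and let $N>-N_0$. The numbers $2^{-\alpha\cdot j}/B_j$ and $2^{-j_l}$ in (4.1) are powers of $2$ not exceeding $1$. Put two indices in the same class if each of these numbers is either the same for both, or less than $c2^{-N}$ for both. There are $O((1+|N|)^C)$ classes. If $c$ is small, then $|b_j-b_{j'}|\le2^{-N-1}$ on $\Omega$ within each class.

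In each class choose a representative $j'$ for which $\kappa_{j'}$ is at least half the supremum of $\kappa_j$ over the class. If $2^{-N}\le|b_j(t)|<2^{1-N}$, then the representative of $j$ satisfies $2^{-N-1}\le|b_{j'}(t)|<2^{2-N}$. By (4.2), every $|\psi_j|$ is therefore bounded almost everywhere by a constant times

$$V={\bf 1}_\Omega\sum_{N>-N_0}\ \sum_{j'}\kappa_{j'}|b_{j'}|^{-\delta_0}\,{\bf 1}_{\{|b_{j'}|<2^{2-N}\}},$$

where $j'$ runs over the representatives at level $N$. By (4.3), $\|V\|_1\lesssim\sum_N(1+|N|)^C2^{-\eta N}<\infty$.

Theorem 1.1(b) now bounds convolution with $K$. To include $\sigma$, write it as an integral of exponentials in $(x,y)$. Multiplying $K$ by an exponential only translates its multiplier. ∎

**Proof of Theorem 2.2.**

Resolve simultaneously $b$, the coordinates $y_l$, $\sum_vy^{2v}$ and $\sum_l(y_l\partial_lb)^2$. In each chart the bounded functions

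$$\Theta=|b|/b^*,\qquad\Theta'=\sum_l|y_l\partial_lb|/b^*$$

are comparable to products of nonnegative powers of the $|x_l|$.

*Step 1: in some chart, $\Theta$ contains a positive power of a critical variable.* Suppose not. In a chart write $|y_l|\sim|t^{\alpha_l}s^{\alpha_l'}|$.

The $\alpha_l$ must span ${\bf R}^m$. Otherwise, restrict $s$ to a small box off the coordinate hyperplanes, so that $\Theta\sim1$. Move $(\log|t_1|,\dots,\log|t_m|)$ along arbitrarily long segments orthogonal to all the $\alpha_l$, keeping $t$ small. Then $y$ stays in boundedly many $R_j$. By (1.2), the integrals of $|b|^{-\delta_0}$ over the sets $R_j\cap\{\Theta\ge c\}$ would be unbounded, contradicting $\kappa_j\le1$.

Consequently, for fixed $s$, the set $\{t:\beta(t,s)\in R_j\}$ has bounded measure for $dt/|t_1\cdots t_m|$. The chart thus contributes to (2.2) at most a constant times the integral of $\prod_l|s_l|^{\gamma_l-1}$ over the set where a fixed product of powers of the $|s_l|$ is $O(\epsilon)$. This is $O(\epsilon^c)$. So (2.2) holds, contrary to hypothesis.

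*Step 2: a sequence of thin sets.* Let $t_1$ be such a critical variable. Confine the other variables to a small box near $0$ and off the coordinate hyperplanes. Let $E_\nu$ be the image under $\beta$ of the part where $2^{-\nu}\le t_1\le2^{1-\nu}$. Then $\int_{E_\nu}|b|^{-\delta_0}\sim1$, and on $E_\nu$

$$|y_l|\sim2^{-r_l\nu},\qquad\Theta\sim2^{-a\nu},\qquad\Theta'\sim2^{-a'\nu},$$

with integers $r_l\ge0$, and with $a>0$ and $a'\ge0$. The vector $r$ is nonzero by the local integrability hypothesis. For suitable $C_0$ and $j=\nu r+{\rm const}$, the set $2^jE_\nu$ lies in a fixed compact subset of the interior of $\Omega$. On it, $|b_j|\sim2^{-a\nu}$ and $|\nabla b_j|\sim2^{-a'\nu}$.

We claim that $a'>0$. Suppose $a'=0$. Since the $b_j$ are bounded in $C^2$, for large $\nu$ the function $b$ has simple zeros off the coordinate hyperplanes. Local integrability then forces $\delta_0<1$. Also, the set where $|b_j|\lesssim2^{-a\nu}$ and $|\nabla b_j|\gtrsim1$ has measure $O(2^{-a\nu})$. Hence $\int_{E_\nu}|b|^{-\delta_0}\lesssim2^{-a\nu(1-\delta_0)}\to0$, a contradiction.

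*Step 3: the kernels.* Put $a''=\min(a',a/2)>0$ and

$$\phi_\nu(t)=\chi_1(t)\,\chi_2\big(2^{a\nu}b_j(t)\big)\,\chi_3\big(2^{a''\nu}\nabla b_j(t)\big).$$

The $\chi_i$ are fixed nonnegative smooth functions of compact support, chosen so that $\phi_\nu=1$ on $2^jE_\nu$. We take $\chi_1$ supported in $\Omega$ and $\chi_2$ supported away from $0$. On the support of $\phi_\nu$ we have $|\nabla b_j|\lesssim2^{-a''\nu}$. Since $a-a''\ge a/2\ge a''$, the chain rule gives

$$|\partial^\alpha\phi_\nu|\lesssim2^{|\alpha|(a-a'')\nu}.$$

For a large integer $\nu_0$, let $\xi_l=2^{(r_l+a-a''/2)\nu_0}$. If $c$ is small and $\nu_0\le\nu\le(1+c)\nu_0$, then $\xi'=2^{-j}\xi$ satisfies $2^{(a-a'')\nu}\lesssim\xi_l'\lesssim2^{a\nu}$ for every $l$. For these $\nu$, define $K_j$ by

$$\psi_j=\kappa_j\,2^{a\delta_0\nu}\prod_l(i\xi_l')^{-1}\ \partial_1\cdots\partial_n\big(e^{i\xi'\cdot t}\phi_\nu\big).$$

The preceding bounds give (4.2), uniformly in $\nu_0$ and $\nu$. The integral of $\psi_j$ in each variable vanishes. So (2.1) holds. Integration by parts gives

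$$\widehat{K_j}(\xi)=\kappa_j2^{a\delta_0\nu}\int\phi_\nu\gtrsim\int_{E_\nu}|b|^{-\delta_0}\sim1.$$

Distinct $\nu$ give distinct $j$, so the sum of these kernels has multiplier of size at least $c\nu_0$ at $\xi$. Using a rapidly increasing sequence of values of $\nu_0$ gives a single family $K_j$ whose finite sums are not uniformly bounded on any $L^p$. ∎

## 5. References.

[AGV] V. Arnold, S. Gusein-Zade, A. Varchenko, *Singularities of differentiable maps*, Volume II, Birkhäuser, 1988.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real algebraic geometry*, Springer, 1998.

[CHKY] Y.-K. Cho, S. Hong, J. Kim, C. W. Yang, *Triple Hilbert transforms along polynomial surfaces*, Integral Equations Operator Theory **65** (2009), 485–528.

[CWW1] A. Carbery, S. Wainger, J. Wright, *Double Hilbert transforms along polynomial surfaces in ${\bf R}^3$*, Duke Math. J. **101** (2000), 499–513.

[CWW2] A. Carbery, S. Wainger, J. Wright, *Triple Hilbert transforms along polynomial surfaces in ${\bf R}^4$*, Rev. Mat. Iberoam. **25** (2009), 471–519.

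[DR] J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. **84** (1986), 541–561.

[G] M. Greenblatt, *Singular integral operators with kernels associated to negative powers of real-analytic functions*, arXiv:1504.03042.

[H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. **79** (1964), 109–326.

[K] J. Kim, *Multiple Hilbert transforms associated with polynomials*, Mem. Amer. Math. Soc. **237** (2015); arXiv:1302.1654.

[KS] J. Kim, H. Song, *Multi-parameter exponential sums with product Hilbert kernels*, arXiv:2607.25955.

[M] C. Muscalu, *Calderón commutators and the Cauchy integral on Lipschitz curves revisited I*, Rev. Mat. Iberoam. **30** (2014), 727–750.

[NW] A. Nagel, S. Wainger, *$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators homogeneous with respect to a multiple parameter group*, Amer. J. Math. **99** (1977), 761–785.

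[RS] F. Ricci, E. M. Stein, *Multiparameter singular integrals and maximal functions*, Ann. Inst. Fourier **42** (1992), 637–670.

[S1] E. M. Stein, *Singular integrals and differentiability properties of functions*, Princeton University Press, 1970.

[S2] E. M. Stein, *Harmonic analysis*, Princeton University Press, 1993.

[SS] E. M. Stein, B. Street, *Multi-parameter singular Radon transforms III: real analytic surfaces*, Adv. Math. **229** (2012), 2210–2238.

[St] B. Sturmfels, *On vector partition functions*, J. Combin. Theory Ser. A **72** (1995), 302–309.

[Z] L. Zhang, *Real analytic multi-parameter singular Radon transforms: necessity of the Stein–Street condition*, arXiv:2103.08706.
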